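\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\msn}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\MS}{{\rm (MS)}_{m,q}}
\newcommand{\BBM}{{\rm (BBM)}_{m,q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Pointwise and $\Gamma$-Convergence\\
of BBM and MS Formulae for Besov Type Energies
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 46E35; Secondary: 49J45.
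\endgraf {\it Key words and phrases}. BBM formula, MS formula, $\Gamma$-convergence,
higher-order difference, compactification.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in[1,\infty)$, $q\in(0,\infty)$ and $m\in\nn$. Liu and Zhang recently determined the kernels
$\varphi_j$ for which the energies $\int\|\Delta_h^mf\|_{L^p}^q\,\varphi_j(h)\,dh$ obey the
Maz'ya--Shaposhnikova (MS) formula, when $m=1$, or a subsequential Bourgain--Brezis--Mironescu (BBM)
formula, for any $m$. The answer is the same for pointwise convergence, $\Gamma$-convergence and
strong $\Gamma$-convergence. We give a short, self-contained proof of these theorems, including the
bounded variation and radial cases.

The proof rests on one lemma: for a nonzero Sobolev or BV function $f$ of order $m$, the quotient
$\|\Delta_h^mf\|_{L^p}/\min\{|h|^m,1\}$ extends to a positive continuous function on a
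compactification of $\rn\setminus\{0\}$, and satisfies a lower semicontinuity inequality there. This
gives an estimate, free of kernels, which makes the three kinds of convergence coincide. The MS and BBM
conditions say that the weighted kernels concentrate on one of the two ends of the compactification,
and a single dilation argument proves both necessary. The MS theorem is obtained for every $m$.
\end{abstract}

\section{Introduction and main results}\label{sec1}

The formulae of Bourgain, Brezis and Mironescu \cite{BBM} and of Maz'ya and Shaposhnikova \cite{MS}
recover the norm of $\nabla f$ and the norm of $f$ from averages of the differences of $f$. The first
uses very short increments and the second very long ones. Liu and Zhang \cite{LZ} characterized the
averaging kernels for which such formulae hold, both pointwise and in the sense of
$\Gamma$-convergence. The purpose of this paper is to derive their theorems from one elementary lemma
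on differences.

\subsection{Pointwise convergence of the two formulae}

Throughout, $n,m\in\nn$, $p\in[1,\infty)$ and $q\in(0,\infty)$ are fixed. We write $\|\cdot\|$ for the
norm of $L^p(\rn)$. When $p=1$, the same symbol denotes the total variation of a finite signed Radon
measure, which extends the $L^1$ norm. Put $\Delta_hf:=f(\cdot+h)-f$ and $\Delta_h^m:=(\Delta_h)^m$.
Let $\sigma$ be the surface measure on $\msn$ and $\omega_{n-1}:=\sigma(\msn)$. For
$f\in W^{1,p}(\rn)$, the classical formulae read
\begin{align*}
\lim_{s\to1_-}(1-s)p\int_{\rn}\frac{\|\Delta_hf\|^p}{|h|^{n+sp}}\,dh
&=\int_{\msn}\|\xi\cdot\nabla f\|^p\,d\sigma(\xi),\\
\lim_{s\to0_+}sp\int_{\rn}\frac{\|\Delta_hf\|^p}{|h|^{n+sp}}\,dh
&=2\omega_{n-1}\|f\|^p.
\end{align*}
D\'avila \cite{Davila} extended the first one to functions of bounded variation.

The space $W^{m,p}(\rn)$ consists of the $f\in L^p(\rn)$ whose distributional derivatives of order $m$
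lie in $L^p(\rn)$. The space $\mathrm{BV}^m(\rn)$ consists of the $f\in L^1(\rn)$ whose derivatives of
order $m$ are finite measures. In the whole paper,
\[
X:=W^{m,p}(\rn)\ \text{ if }p>1,\qquad
X\text{ is either }W^{m,1}(\rn)\text{ or }\mathrm{BV}^m(\rn)\ \text{ if }p=1.
\]
A \emph{kernel} is a nonnegative function in $L^1_{\rm loc}(\rn\setminus\{0\})$.

\begin{definition}\label{def-energy}
Let $\{\varphi_j\}_{j\in\nn}$ be a sequence of kernels.
\begin{enumerate}[\rm (i)]
\item (\emph{nonlocal energies}) For $f\in L^p(\rn)$, set
\[
\E_j(f):=\int_{\rn}\|\Delta_h^mf\|^q\,\varphi_j(h)\,dh\in[0,\infty].
\]
\item (\emph{local energies}) For $f\in X$ and a Borel probability measure $\mu$ on $\msn$, set
\[
\D^\mu(f):=\int_{\msn}\|(\xi\cdot\nabla)^mf\|^q\,d\mu(\xi),\qquad
\D^0(f):=\kappa^q\|f\|^q,\qquad
\kappa:=\bigg(\sum_{i=0}^m\binom mi^p\bigg)^{1/p}.
\]
\end{enumerate}
\end{definition}

For $m=1$ we have $\D^0(f)=2^{q/p}\|f\|^q$. The relevant conditions on the kernels are
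\begin{equation}\tag*{$\MS$}
\begin{cases}
\displaystyle\lim_{j\to\infty}\int_{|h|\ge1}\varphi_j(h)\,dh=1,\\[4mm]
\displaystyle\lim_{j\to\infty}\int_{|h|<\delta}\min\{|h|^{mq},1\}\,\varphi_j(h)\,dh=0
\quad\text{for all }\delta\in[1,\infty),
\end{cases}
\end{equation}
and
\begin{equation}\tag*{$\BBM$}
\begin{cases}
\displaystyle\lim_{j\to\infty}\int_{|h|<1}|h|^{mq}\,\varphi_j(h)\,dh=1,\\[4mm]
\displaystyle\lim_{j\to\infty}\int_{|h|\ge\delta}\min\{|h|^{mq},1\}\,\varphi_j(h)\,dh=0
\quad\text{for all }\delta\in(0,1].
\end{cases}
\end{equation}
As in \cite{LZ}, the first line of each is called the \emph{normalization condition} and the second
the \emph{vanishing condition}.

Sharp conditions were first found for $m=1$ and $p=q$. For the BBM formula, they are due to Davoli,
Di Fratta and Pagliari \cite{DDP} when $p=2$, to Foghem \cite{Foghem} for radial kernels and $p>1$,
and to Gennaioli and Stefani \cite{GS} for general kernels and all $p$. Davoli, Di Fratta, Giorgio and
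Pinamonti \cite{DDGP1} characterized the MS formula together with the vanishing of the energy of
bounded increments. Liu and Zhang \cite{LZ} allowed all $p$ and $q$, with $m=1$ in the MS formula and
$m$ arbitrary in the BBM formula. The later paper \cite{DDGP2} treats fractional spaces in place of
$X$, where other conditions appear.

\subsection{$\Gamma$-Convergence of the two formulae}

We use the terminology of \cite{LZ}; for the general theory, see \cite{DalMaso}.

\begin{definition}\label{def-Gamma}
Let $\D:X\to[0,\infty]$. The sequence $\{\E_j\}_{j\in\nn}$ converges to $\D$ on $X$
\begin{enumerate}[\rm (i)]
\item \emph{pointwise} if $\E_j(f)\to\D(f)$ for each $f\in X$;
\item \emph{in the $\Gamma$-sense} if each $f\in X$ satisfies
\begin{itemize}
\item[$(\Gamma)_1$] $\limsup_j\E_j(f_j)\le\D(f)$ for some sequence $f_j\to f$ in $L^p(\rn)$,
\item[$(\Gamma)_2$] $\liminf_j\E_j(f_j)\ge\D(f)$ for every sequence $f_j\to f$ in $L^p(\rn)$;
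\end{itemize}
\item \emph{in the strong $\Gamma$-sense} if, in addition, $(\Gamma)_1$ holds with $f_j\equiv f$.
\end{enumerate}
\end{definition}

The $\Gamma$-convergence of BBM type energies goes back to Ponce \cite{Ponce}. Gennaioli and Stefani
\cite{GS} characterized strong $\Gamma$-convergence for $m=1$ and $p=q$. Liu and Zhang \cite{LZ}
showed that ordinary $\Gamma$-convergence already forces the kernel conditions. Their proof treats the
MS and BBM regimes separately, although the conclusions have the same form. This suggests the
following question.
\begin{center}
\begin{minipage}{12.5cm}
\emph{Do all of these equivalences come from a single property of $\|\Delta_h^mf\|$ that does not
involve the kernels?}
\end{minipage}
\end{center}
Lemma \ref{lem-Q} below is such a property.

\subsection{Main results}

In the three theorems below, $\{\varphi_j\}_{j\in\nn}$ is a sequence of kernels. The first is
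\cite[Theorem 1.8]{LZ} when $m=1$ and $X=W^{1,p}(\rn)$. The other cases require no extra work.

\begin{theorem}\label{thm-MS}
The following four assertions are equivalent.
\begin{enumerate}[\rm (i)]
\item Condition $\MS$ holds.
\item $\E_j\to\D^0$ on $X$ pointwise.
\item $\E_j\to\D^0$ on $X$ in the $\Gamma$-sense.
\item $\E_j\to\D^0$ on $X$ in the strong $\Gamma$-sense.
\end{enumerate}
\end{theorem}

The next two are \cite[Theorems 1.9 and 1.12]{LZ}. By our convention on $X$, they include the
statements for $\mathrm{BV}^m(\rn)$.

\begin{theorem}\label{thm-BBM}
The following four assertions are equivalent, where $\mu$ ranges over the Borel probability measures
on $\msn$.
\begin{enumerate}[\rm (i)]
\item Condition $\BBM$ holds along some subsequence.
\item For some $\mu$ and some subsequence, $\E_{j_k}\to\D^\mu$ on $X$ pointwise.
\item For some $\mu$ and some subsequence, $\E_{j_k}\to\D^\mu$ on $X$ in the $\Gamma$-sense.
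\item For some $\mu$ and some subsequence, $\E_{j_k}\to\D^\mu$ on $X$ in the strong $\Gamma$-sense.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-radial}
If every $\varphi_j$ is radial, then the four assertions of Theorem \ref{thm-BBM} remain equivalent
when each is required along the full sequence and $\mu:=\sigma/\omega_{n-1}$.
\end{theorem}

\begin{remark}
In Theorem \ref{thm-BBM}, assertions (ii)--(iv) are equivalent for the same $\mu$ and the same
subsequence, and they imply $\BBM$ along that subsequence. Only (i) $\Rightarrow$ (ii) needs a further
extraction.
\end{remark}

\subsection{Proof strategies and organization}

We complete $\rn\setminus\{0\}$ to a compact space $K$ by adding a sphere $\Sigma$ of directions at
the origin and one point at infinity. Then
\[
\E_j(f)=\int_KQ_f^q\,d\nu_j,\quad\text{where}\quad
Q_f(h)=\frac{\|\Delta_h^mf\|}{\min\{|h|^m,1\}},\quad
d\nu_j=\min\{|h|^{mq},1\}\,\varphi_j\,dh.
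\]
For $0\ne f\in X$, the function $Q_f$ is continuous and strictly positive on $K$.

\medskip

\textit{The three kinds of convergence.}
If $f_j\to f$ in $L^p(\rn)$, then lower semicontinuity, positivity and compactness give numbers
$\theta_j\to1$ with $\|\Delta_h^mf_j\|\ge\theta_j\|\Delta_h^mf\|$ for all $h$. This inequality can be
raised to any power and integrated against any kernel. Hence (ii), (iii) and (iv) are equivalent,
whatever the kernels and the limit may be.

\medskip

\textit{The kernel conditions.}
Conditions $\MS$ and $\BBM$ say that the weak limits of $\nu_j$ are probability measures on
$Z=\{\infty\}$ and on $Z=\Sigma$, respectively. They are sufficient because $Q_f$ is continuous. They
are necessary because the quotients of the dilates of one radial function converge boundedly to
$\mathbf 1_Z$.

\medskip

\textit{Relation to earlier proofs.}
Several ingredients are known. The estimates in Lemma \ref{lem-Q} are standard; compare
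\cite[Lemma 2.5]{LZ}. The comparison along increments $h_j\to0$ with convergent directions occurs in
the proof of \cite[Lemma 3.6]{LZ}. It gives there an additive form of Proposition \ref{prop-theta},
which is combined with a bound on the kernels and used only for (iii) $\Rightarrow$ (ii). That
equi-lower semicontinuity identifies pointwise and $\Gamma$-limits is a classical principle; see
\cite{DSW} and \cite[Chapter 5]{DalMaso}. Extracting limit measures from the kernels comes from
\cite{Ponce,DDP,GS}, and is also familiar from the L\'evy--Khintchine formula. Gennaioli and Stefani
\cite{GS} remove the nonlocal part of the limit by scaling. Radial test functions and dilations are
used in \cite{DDGP1,LZ}.

What we add is the use of one compact space for both regimes, and the multiplicative inequality. These
make most of the steps in \cite{LZ} unnecessary. No separate proof of $(\Gamma)_2$ is needed in either
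regime, so the mollification argument of \cite[Section 5.2]{LZ} disappears, along with its Taylor
remainders and three successive limits. The upper and lower mass estimates of
\cite[Sections 4.1 and 5.1]{LZ} are replaced by one application of dominated convergence. The case
$q<1$ and the space $\mathrm{BV}^m(\rn)$ need no separate treatment. Apart from basic real analysis,
we use only the facts on weak convergence stated in Section \ref{ss-cond}.

\medskip

\textit{Organization.}
Section \ref{sec2} contains the lemma on differences and the reformulation of the kernel conditions.
Section \ref{sec3} proves (ii) $\Leftrightarrow$ (iii) $\Leftrightarrow$ (iv), and Section \ref{sec4}
proves (i) $\Leftrightarrow$ (ii). Section \ref{sec5} specializes the results to Besov energies.

\bigskip

\noindent{\bf Notation.}
\begin{itemize}
\item $w(h):=\min\{|h|^m,1\}$, and $\mathbf 1_E$ is the indicator of a set $E$.
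\item $p'\in(1,\infty]$ is the exponent conjugate to $p$.
\item $\langle u,\psi\rangle$ is the action of a distribution $u$ on $\psi\in C_c^\infty(\rn)$.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{A compactification of the set of increments}

Let
\[
K:=\big([0,\infty)\times\msn\big)\cup\{\infty\},\qquad \Sigma:=\{0\}\times\msn,
\]
with the topology of the one-point compactification. The map $(t,\xi)\mapsto\xi/(1+t)$,
$\infty\mapsto0$, is a homeomorphism of $K$ onto the closed unit ball of $\rn$. We identify
$h\in\rn\setminus\{0\}$ with $(|h|,h/|h|)$, so that $\rn\setminus\{0\}$ is dense in $K$. Thus
$h_j\to(0,\xi)$ means that $|h_j|\to0$ and $h_j/|h_j|\to\xi$, while $h_j\to\infty$ means that
$|h_j|\to\infty$. Measures on $\Sigma$ are identified with measures on $\msn$.

For $f\in X$, define $Q_f:K\to[0,\infty)$ by
\begin{equation}\label{eq-Q}
Q_f(h):=\frac{\|\Delta_h^mf\|}{w(h)}\quad(h\ne0),\qquad
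Q_f(0,\xi):=\|(\xi\cdot\nabla)^mf\|,\qquad
Q_f(\infty):=\kappa\|f\|.
\end{equation}
We use the first formula for all $f\in L^p(\rn)$. Let $\nu_j$ be the Borel measure on $K$ that equals
$w^q\varphi_j\,dh$ on $\rn\setminus\{0\}$ and vanishes on $\Sigma\cup\{\infty\}$. For $f\in X$, all
the energies of Definition \ref{def-energy} are integrals of the same function:
\begin{equation}\label{eq-rep}
\E_j(f)=\int_KQ_f^q\,d\nu_j,\qquad
\D^\mu(f)=\int_\Sigma Q_f^q\,d\mu,\qquad
\D^0(f)=\int_KQ_f^q\,d\delta_\infty.
\end{equation}
Here $\delta_\infty$ is the Dirac mass at $\infty$.

\subsection{A basic lemma on higher-order differences}

\begin{lemma}\label{lem-Q}
Let $f\in X$.
\begin{enumerate}[\rm (i)]
\item If $f_j\to f$ in $L^p(\rn)$ and $h_j\in\rn\setminus\{0\}$ converges to $z\in K$, then
\[
\liminf_{j\to\infty}Q_{f_j}(h_j)\ge Q_f(z)=\lim_{j\to\infty}Q_f(h_j).
\]
\item $Q_f$ is continuous on $K$.
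\item If $f\ne0$, then $\min_KQ_f>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $z\notin\Sigma$. Then $\inf_jw(h_j)>0$. Since $\|\Delta_h^mg\|\le2^m\|g\|$,
the maps $g\mapsto Q_g(h_j)$ and $g\mapsto Q_g(z)$ are Lipschitz on $L^p(\rn)$, uniformly in $j$. By
density, it therefore suffices to check that $Q_g(h_j)\to Q_g(z)$ for $g\in C_c^\infty(\rn)$. For
$z\ne\infty$, this is the continuity of translations. For $z=\infty$, it holds because the terms of
\[
\Delta_h^mg=\sum_{i=0}^m(-1)^{m-i}\binom mi g(\cdot+ih)
\]
have disjoint supports when $|h|$ is large, and then $Q_g(h)=\kappa\|g\|$.

Now let $z=(0,\xi)$ and $\xi_j:=h_j/|h_j|$. We may assume that $|h_j|\le1$. Recall that
\begin{equation}\label{eq-dual}
\|u\|=\sup\big\{|\langle u,\psi\rangle|:\ \psi\in C_c^\infty(\rn),\ \|\psi\|_{L^{p'}}\le1\big\}
\end{equation}
for $u\in L^p(\rn)$ and, when $p=1$, for every finite measure $u$. For $\psi\in C_c^\infty(\rn)$, put
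\[
A_h\psi(x):=\int_{[0,1]^m}\psi\big(x-(s_1+\dots+s_m)h\big)\,ds.
\]
Then $A_h\psi\in C_c^\infty(\rn)$ and $\|A_h\psi\|_{L^{p'}}\le\|\psi\|_{L^{p'}}$, and $A_h$ commutes
with derivatives. The fundamental theorem of calculus, applied $m$ times, gives
$\Delta_{-h}^m\psi=A_h(-h\cdot\nabla)^m\psi$. Hence, for $g\in L^p(\rn)$,
\begin{equation}\label{eq-id}
\langle\Delta_h^mg,\psi\rangle
=\langle g,A_h(-h\cdot\nabla)^m\psi\rangle
=\langle(h\cdot\nabla)^mg,A_h\psi\rangle.
\end{equation}
Taking $g=f$ and using \eqref{eq-dual}, we get $\|\Delta_h^mf\|\le\|(h\cdot\nabla)^mf\|$. In
particular,
\begin{equation}\label{eq-upper}
Q_f(t,\zeta)\le Q_f(0,\zeta)\qquad\text{for }t\in(0,1]\text{ and }\zeta\in\msn.
\end{equation}
The right-hand side is continuous in $\zeta$, being the norm of a polynomial in $\zeta$ with
coefficients in a normed space. Therefore $\limsup_jQ_f(h_j)\le Q_f(0,\xi)$.

On the other hand, $A_{h_j}(-\xi_j\cdot\nabla)^m\psi\to(-\xi\cdot\nabla)^m\psi$ uniformly, with
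supports in a fixed ball, and hence in $L^{p'}(\rn)$. So \eqref{eq-id} with $g=f_j$ yields
\[
|h_j|^{-m}\langle\Delta_{h_j}^mf_j,\psi\rangle\longrightarrow
\langle f,(-\xi\cdot\nabla)^m\psi\rangle=\langle(\xi\cdot\nabla)^mf,\psi\rangle.
\]
By \eqref{eq-dual}, $\liminf_jQ_{f_j}(h_j)\ge Q_f(0,\xi)$. This applies in particular to
$f_j\equiv f$, and (i) follows.

(ii) Let $z_j\to z$ in $K$. By (i) and density, there is $h_j\in\rn\setminus\{0\}$ within distance
$1/j$ of $z_j$ such that $|Q_f(h_j)-Q_f(z_j)|<1/j$. Then $h_j\to z$, so $Q_f(z_j)\to Q_f(z)$ by (i).

(iii) A function in $L^p(\rn)$ with a period $h\ne0$ is zero. Thus $\Delta_h$, and hence
$\Delta_h^m$, is injective on $L^p(\rn)$, and $Q_f>0$ on $\rn\setminus\{0\}$. Then $Q_f>0$ on $\Sigma$
by \eqref{eq-upper}, and clearly $Q_f(\infty)>0$. The minimum is attained by (ii).
\end{proof}

\subsection{Equivalent forms of $\MS$ and $\BBM$}\label{ss-cond}

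For finite nonnegative Borel measures on $K$, weak convergence $\nu_j\rightharpoonup\nu$ means that
$\int\psi\,d\nu_j\to\int\psi\,d\nu$ for all $\psi\in C(K)$. We use two textbook facts
\cite[Section 1.9]{EG}. First, a sequence with bounded masses has a weakly convergent subsequence.
Second, if $\nu_j\rightharpoonup\nu$, then $\nu(U)\le\liminf_j\nu_j(U)$ for open $U$ and
$\limsup_j\nu_j(F)\le\nu(F)$ for closed $F$.

When $\limsup_j\nu_j(K)<\infty$, we discard the finitely many $\nu_j$ of infinite mass. A
\emph{cluster point} is the weak limit of a subsequence. From now on,
\[
Z:=\{\infty\}\ \text{ in the MS case},\qquad Z:=\Sigma\ \text{ in the BBM case}.
\]

\begin{proposition}\label{prop-cond}
Condition $\MS$, respectively $\BBM$, holds if and only if $\limsup_j\nu_j(K)<\infty$ and every
cluster point of $\{\nu_j\}_{j\in\nn}$ is a probability measure carried by $Z$.
\end{proposition}

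\begin{proof}
Let $U_\delta:=[0,\delta)\times\msn$ for $\delta\ge1$ in the MS case, and
$U_\delta:=((\delta,\infty)\times\msn)\cup\{\infty\}$ for $0<\delta\le1$ in the BBM case. These open
sets exhaust $K\setminus Z$, and their closures do not meet $Z$. The vanishing condition says that
$\nu_j(U_\delta)=\nu_j(\overline{U_\delta})\to0$ for each $\delta$. Given this, the normalization
condition says that $\nu_j(K)\to1$.

If both hold, then each cluster point $\nu$ has $\nu(K)=1$ and $\nu(U_\delta)=0$ for all $\delta$, so
it is carried by $Z$. Conversely, suppose that the masses are bounded and the cluster points are as
stated. Then every subsequence has a further subsequence along which $\nu_j(K)\to1$ and
$\nu_j(\overline{U_\delta})\to0$. These limits therefore hold along the full sequence.
\end{proof}

\section{$\Gamma$-Convergence is equivalent to pointwise convergence}\label{sec3}

\subsection{A multiplicative estimate}

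\begin{proposition}\label{prop-theta}
If $f\in X$ and $f_j\to f$ in $L^p(\rn)$, then there are $\theta_j\in[0,1]$ with $\theta_j\to1$ such
that
\[
\|\Delta_h^mf_j\|\ge\theta_j\|\Delta_h^mf\|\qquad\text{for all }h\in\rn\text{ and }j\in\nn.
\]
\end{proposition}

\begin{proof}
We may assume that $f\ne0$. Let $\theta_j:=\min\{1,\inf_{h\ne0}Q_{f_j}(h)/Q_f(h)\}$. Suppose that
$\theta_j\not\to1$. Then, along a subsequence, there are $\theta<1$ and $h_j\ne0$ with
$Q_{f_j}(h_j)\le\theta Q_f(h_j)$. As $K$ is compact, we may also assume that $h_j\to z\in K$. Lemma
\ref{lem-Q}(i) gives $Q_f(z)\le\theta Q_f(z)$, which contradicts $0<Q_f(z)<\infty$.
\end{proof}

\subsection{Proof of (ii) $\Leftrightarrow$ (iii) $\Leftrightarrow$ (iv) in Theorems
\ref{thm-MS}--\ref{thm-radial}}

These equivalences follow from the next theorem, applied to the sequence or subsequence in question.

\begin{theorem}\label{thm-modes}
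For any sequence of kernels and any $\D:X\to[0,\infty]$, the three kinds of convergence in Definition
\ref{def-Gamma} are equivalent.
\end{theorem}

\begin{proof}
Let $f\in X$ and $f_j\to f$ in $L^p(\rn)$. Integrating the $q$th power of the inequality in
Proposition \ref{prop-theta} against $\varphi_j$ gives
\begin{equation}\label{eq-theta}
\E_j(f_j)\ge\theta_j^q\,\E_j(f)\quad\text{for large }j,\qquad\text{where }\theta_j\to1.
\end{equation}
So pointwise convergence implies $(\Gamma)_2$, and hence strong $\Gamma$-convergence. The latter
implies $\Gamma$-convergence by definition. Finally, assume $\Gamma$-convergence and choose $f_j$ as
in $(\Gamma)_1$. By $(\Gamma)_2$ for the constant sequence and by \eqref{eq-theta},
\[
\D(f)\le\liminf_{j\to\infty}\E_j(f)\le\limsup_{j\to\infty}\E_j(f)
\le\limsup_{j\to\infty}\E_j(f_j)\le\D(f).\qedhere
\]
\end{proof}

\section{Pointwise convergence of the MS and BBM formulae}\label{sec4}

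It remains to prove (i) $\Leftrightarrow$ (ii). By \eqref{eq-rep} and Lemma \ref{lem-Q}(ii),
\begin{equation}\label{eq-limit}
\nu_{j_k}\rightharpoonup\nu\quad\Longrightarrow\quad
\E_{j_k}(f)\to\int_KQ_f^q\,d\nu\quad\text{for every }f\in X.
\end{equation}

\subsection{Proof of (ii) $\Rightarrow$ (i) in Theorems \ref{thm-MS}--\ref{thm-radial}}

In view of \eqref{eq-rep}, it is enough to apply the following theorem to the sequence or subsequence
in (ii), with $\mu=\delta_\infty$ in the MS case.

\begin{theorem}\label{thm-nec}
Let $\mu$ be a Borel probability measure on $Z$, and suppose that $\E_j(f)\to\int_ZQ_f^q\,d\mu$ for
every radial $f\in C_c^\infty(\rn)$. Then $\MS$ holds if $Z=\{\infty\}$, and $\BBM$ holds if
$Z=\Sigma$.
\end{theorem}

\begin{proof}
Fix a nonzero radial $f\in C_c^\infty(\rn)$. By rotation invariance and Lemma \ref{lem-Q}(iii), $Q_f$
is a positive constant on $Z$. We normalize $f$ so that this constant is $1$. Since
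\[
\nu_j(K)\,\min_KQ_f^q\le\E_j(f)\to1,
\]
we have $\limsup_j\nu_j(K)<\infty$. Let $\nu$ be a cluster point. By Proposition \ref{prop-cond}, we
need only show that $\nu(Z)=1$ and $\nu(K\setminus Z)=0$.

Let $\ell\in\nn$. If $Z=\{\infty\}$, put $g_\ell(x):=\ell^{-n/p}f(x/\ell)$. A change of variables
gives
\[
Q_{g_\ell}(h)=\frac{w(h/\ell)}{w(h)}\,Q_f(h/\ell),\qquad
Q_{g_\ell}=\ell^{-m}Q_f\ \text{ on }\Sigma,\qquad Q_{g_\ell}(\infty)=1.
\]
If $Z=\Sigma$, put $g_\ell(x):=\ell^{n/p-m}f(\ell x)$. Then
\[
Q_{g_\ell}(h)=\frac{w(\ell h)}{\ell^m\,w(h)}\,Q_f(\ell h),\qquad
Q_{g_\ell}=1\ \text{ on }\Sigma,\qquad Q_{g_\ell}(\infty)=\ell^{-m}Q_f(\infty).
\]
Both fractions are at most $1$ and tend to $0$ as $\ell\to\infty$ for each $h\ne0$. Thus, in either
case,
\[
Q_{g_\ell}=1\ \text{ on }Z,\qquad Q_{g_\ell}\le\max_KQ_f,\qquad
Q_{g_\ell}\to\mathbf 1_Z\ \text{ pointwise on }K.
\]
The hypothesis, applied to $g_\ell$, and \eqref{eq-limit} show that
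\[
\int_KQ_{g_\ell}^q\,d\nu=1\qquad\text{for every }\ell\in\nn.
\]
Letting $\ell\to\infty$, we obtain $\nu(Z)=1$ by dominated convergence. The case $\ell=1$, where
$g_1=f$, then gives $\int_{K\setminus Z}Q_f^q\,d\nu=0$. Since $Q_f>0$, we conclude that
$\nu(K\setminus Z)=0$.
\end{proof}

\subsection{Proof of (i) $\Rightarrow$ (ii) in Theorems \ref{thm-MS}--\ref{thm-radial}}

\begin{proof}[Proof for Theorem \ref{thm-MS}]
By Proposition \ref{prop-cond}, the masses of $\nu_j$ are bounded and the only cluster point is
$\delta_\infty$. Hence $\nu_j\rightharpoonup\delta_\infty$, and (ii) follows from \eqref{eq-limit} and
\eqref{eq-rep}.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm-BBM}]
By Proposition \ref{prop-cond}, the subsequence in (i) has a further subsequence along which $\nu_j$
converges weakly to a probability measure $\mu$ on $\Sigma$. Again (ii) follows from \eqref{eq-limit}
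and \eqref{eq-rep}.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm-radial}]
The orthogonal group acts on $K$ by $(t,\xi)\mapsto(t,O\xi)$, fixing $\infty$. Each $\nu_j$ is
invariant, and so is each cluster point. The only invariant probability measure on $\Sigma$ is
$\sigma/\omega_{n-1}$. Proposition \ref{prop-cond} therefore gives
$\nu_j\rightharpoonup\sigma/\omega_{n-1}$ along the full sequence, and we conclude as before.
\end{proof}

This completes the proofs of Theorems \ref{thm-MS}, \ref{thm-BBM} and \ref{thm-radial}.

\subsection{A counterexample}

The subsequence in Theorem \ref{thm-BBM} cannot be avoided; see \cite[Example 5.9]{LZ} and \cite{GS}.
Formula \eqref{eq-limit} gives an example for all $m$, $p$ and $q$.

\begin{example}
Let $n=2$, and let $\xi_j:=(1,0)$ for odd $j$ and $\xi_j:=(0,1)$ for even $j$. Let $B_j$ be the disc
with center $2^{-j}\xi_j$ and radius $4^{-j}$, and put
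$\varphi_j(h):=|B_j|^{-1}|h|^{-mq}\mathbf 1_{B_j}(h)$. Then $\nu_j$ is normalized Lebesgue measure on
$B_j$, so $\BBM$ holds. By \eqref{eq-limit}, $\E_j(f)$ tends to $\|\partial_1^mf\|^q$ along odd $j$
and to $\|\partial_2^mf\|^q$ along even $j$. For $f(x)=g(x_1)g(2x_2)$ with
$0\ne g\in C_c^\infty(\mathbb R)$, these limits are positive and differ by the factor $2^{mq}$. By
Theorem \ref{thm-modes}, the full sequence converges in none of the three senses.
\end{example}

\section{Example: Besov energies}\label{sec5}

For $s\in(0,m)$, set $[f]_s^q:=\int_{\rn}\|\Delta_h^mf\|^q\,|h|^{-n-sq}\,dh$. Limits in $s$ are
understood along arbitrary sequences. For related results, see \cite{KMX} and \cite[Section 6]{LZ}.

\begin{theorem}
On $X$, in each of the three senses of Definition \ref{def-Gamma},
\[
\lim_{s\to0_+}\frac{sq}{\omega_{n-1}}\,[\,\cdot\,]_s^q=\D^0
\qquad\text{and}\qquad
\lim_{s\to m_-}\frac{(m-s)q}{\omega_{n-1}}\,[\,\cdot\,]_s^q=\D^{\sigma/\omega_{n-1}}.
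\]
\end{theorem}

\begin{proof}
For the kernel $sq\,\omega_{n-1}^{-1}|h|^{-n-sq}$, the two integrals in $\MS$ equal $1$ and
$\frac{s}{m-s}+1-\delta^{-sq}$. For the kernel $(m-s)q\,\omega_{n-1}^{-1}|h|^{-n-sq}$, the two
integrals in $\BBM$ equal $1$ and $\frac{m-s}{s}+1-\delta^{(m-s)q}$. In each case the second integral
tends to $0$ in the relevant limit. Now apply Theorems \ref{thm-MS} and \ref{thm-radial}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, Another look at Sobolev spaces, in:
\emph{Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{DalMaso} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston,
1993.

\bibitem{Davila} J. D\'avila, On an open question about functions of bounded variation, Calc. Var.
Partial Differential Equations 15 (2002), 519--527.

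\bibitem{DDGP1} E. Davoli, G. Di Fratta, R. Giorgio and A. Pinamonti, Necessary and sufficient
conditions for the Maz'ya--Shaposhnikova formula in (fractional) Sobolev spaces, arXiv:2509.23226.

\bibitem{DDGP2} E. Davoli, G. Di Fratta, R. Giorgio and A. Pinamonti, Necessary and sufficient
conditions for the MS and BBM formulas in fractional Sobolev and Besov spaces, arXiv:2612.08998.

\bibitem{DDP} E. Davoli, G. Di Fratta and V. Pagliari, Sharp conditions for the validity of the
Bourgain--Brezis--Mironescu formula, arXiv:2302.05653.

\bibitem{DSW} S. Dolecki, G. Salinetti and R. J.-B. Wets, Convergence of functions:
equi-semicontinuity, Trans. Amer. Math. Soc. 276 (1983), 409--430.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions},
CRC Press, Boca Raton, 1992.

\bibitem{Foghem} G. Foghem, Stability of complement value problems for $p$-L\'evy operators, NoDEA
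Nonlinear Differential Equations Appl. 32 (2025).

\bibitem{GS} L. Gennaioli and G. Stefani, Sharp conditions for the BBM formula and asymptotics of heat
content-type energies, arXiv:2502.14655.

\bibitem{KMX} G. E. Karadzhov, M. Milman and J. Xiao, Limits of higher-order Besov spaces and sharp
reiteration theorems, J. Funct. Anal. 221 (2005), 323--339.

\bibitem{LZ} L. Liu and Q. Zhang, Pointwise and $\Gamma$-convergence of BBM and MS formulae for
nonlocal Besov type energies, arXiv:2611.40279.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, On the Bourgain, Brezis, and Mironescu theorem concerning
limiting embeddings of fractional Sobolev spaces, J. Funct. Anal. 195 (2002), 230--238.

\bibitem{Ponce} A. C. Ponce, A new approach to Sobolev spaces and connections to
$\Gamma$-convergence, Calc. Var. Partial Differential Equations 19 (2004), 229--255.

\end{thebibliography}

\end{document}
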